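\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\thin}{\textsc{Sort-and-Thin}}
\newcommand{\scale}{\textsc{Random-Scaling}}
\newcommand{\poor}{\textsc{Poorest-First}}
\newcommand{\eqfill}{\textsc{Equal-Filling}}

\title{Class Envy-Freeness Beyond $1-1/e$ in Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

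\begin{document}
\maketitle

\begin{abstract}
In online class matching, items arrive one at a time and are matched to agents who belong to known classes. A class envies another if it could do better by optimally redistributing the other's items among its own members. The best approximation of class envy-freeness known to be compatible with a constant fraction of the optimal welfare is $1-1/e$, obtained for divisible items.

We show that $1-1/e$ is not the limit, and that randomization is strictly more powerful than divisibility. For every fixed number of classes and every $\eps>0$, we give a randomized algorithm for indivisible items that is $(1-\eps)$-class envy-free and keeps a constant fraction of the optimal welfare. In contrast, no deterministic algorithm with constant welfare reaches $0.715$, even with two classes and divisible items. For arbitrarily many classes, we obtain the ratio $e^{-1/e}-\eps$, where $e^{-1/e}\approx0.692$, with welfare and proportionality guarantees that depend only on $\eps$. Finally, if the input comes from any known distribution, then \emph{exact} class envy-freeness is achievable in expectation without wasting items.
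\end{abstract}

\section{Introduction}

Many online matching markets serve several communities at once. A food bank, for instance, must pass on each donation as it arrives, and the organizations that can accept it work for different neighborhoods. Hosseini, Huang, Igarashi, and Shah~\cite{HHIS} modeled this by partitioning the offline vertices (agents) of a bipartite graph into classes and asking for fairness between the classes.

\paragraph{Class envy-freeness.}
Their main criterion compares the number of items that class $i$ receives with the largest number it could use from the bundle of another class $j$. An algorithm is $\alpha$-class envy-free ($\alpha$-CEF) if the first quantity is at least $\alpha$ times the second, in expectation. The empty matching has no envy, so the criterion is meaningful only together with an efficiency requirement. For divisible items, their deterministic algorithm \eqfill{} is $(1-1/e)$-CEF and obtains half of the optimal utilitarian social welfare (USW). They asked whether randomization can surpass deterministic guarantees, and which CEF approximations a randomized algorithm for indivisible items can combine with non-wastefulness or with a USW approximation.

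\paragraph{An apparent barrier.}
There are two reasons to expect $1-1/e$ to be the answer. First, the envious class is evaluated online while the envied bundle is evaluated with hindsight, and $1-1/e$ is the optimal competitive ratio of online matching~\cite{KVV}. Second, the marginal probabilities of a randomized algorithm form a deterministic divisible matching with the same values, so randomization usually cannot beat divisibility. The second argument fails for envy, because a lottery can be much less enviable than its average.

\begin{example}\label{ex:lumps}
Class $1$ has one agent, class $2$ has ten, and every agent likes each of ten items. If class $2$ receives a tenth of every item, then its bundle is worth $1$ to class $1$. If it receives all ten items with probability $1/10$, then its own expected value is the same, but its bundle is worth only $1/10$ to class $1$ in expectation.
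\end{example}

This raises the following question.
\begin{quote}
\emph{How close to envy-freeness can an online algorithm come while keeping a constant fraction of the optimal welfare?}
\end{quote}

\subsection{Our Results}

Let $k$ be the number of classes, and let $\Delta\le k$ be the largest number of classes that like a single item. All three of our algorithms match indivisible items. Table~\ref{tab:summary} lists the guarantees.

\begin{itemize}
\item \textbf{Few classes.} \thin{} is $(1-4\eps)$-CEF and gives every class an $\eps^{\Delta}/(3\Delta)$ fraction of the value it could obtain offline with no competitors (Theorem~\ref{thm:thin}). Envy can therefore be made arbitrarily small at a cost that does not depend on the numbers of agents and items. A deterministic algorithm with any constant USW guarantee stays below $0.715$-CEF, even for $k=2$ and divisible items (Theorem~\ref{thm:det}).

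\item \textbf{Many classes.} \scale{} is $(e^{-1/e}-\eps)$-CEF. Its approximations of USW and of class proportionality (CPROP) depend only on $\eps$ (Theorem~\ref{thm:scale}).

\item \textbf{Known distributions.} For every known distribution over inputs, however correlated, some lottery over priority orders of the classes is exactly CEF in expectation, non-wasteful, and $1/2$-CPROP. If the items arrive in random order or i.i.d., it is also $(1-1/e)$-USW (Theorem~\ref{thm:prior}).
\end{itemize}

The first two results establish which envy ratios are possible, and their efficiency constants are small. Both algorithms discard items. We do not determine the best ratio compatible with a welfare guarantee independent of $k$; we show only that it is at least $e^{-1/e}$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Algorithm & Items & CEF & USW & Source\\
\midrule
Deterministic & divisible & $1-1/e$ & $1/2$ & \cite{HHIS}\\
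Randomized & indivisible & $1/2$ & $1/2$ & \cite{HJSSS}\\
\midrule
Randomized & indivisible & $1-4\eps$ & $\eps^{\Delta}/(3\Delta)$ & Theorem~\ref{thm:thin}\\
Every deterministic one & divisible & $<0.715$ & any constant & Theorem~\ref{thm:det}\\
Randomized & indivisible & $e^{-1/e}-\eps$ & $e^{-O(1/\eps)}$ & Theorem~\ref{thm:scale}\\
Known distribution & indivisible & $1$ & $1/2$ & Theorem~\ref{thm:prior}\\
\bottomrule
\end{tabular}
\caption{Simultaneous guarantees for envy and welfare. The input is adversarial except in the last row.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\paragraph{Online class matching.}
The valuation used to measure envy comes from the offline model of Benabbou et al.~\cite{BCEZ}. Besides \eqfill{}, Hosseini et al.~\cite{HHIS} gave a randomized $(1-1/e)$-CEF algorithm for indivisible items, without an efficiency guarantee. Hajiaghayi et al.~\cite{HJSSS} gave a non-wasteful randomized algorithm that is a $1/2$-approximation of CEF, CPROP, and USW. They also showed that non-wasteful algorithms cannot exceed about $0.761$-CEF. Theorem~\ref{thm:thin} shows that this bound does not survive when non-wastefulness is replaced by constant welfare. Borst and Springer~\cite{BS} study the other end of the tradeoff, where welfare exceeds $1/2$ and CEF is a smaller constant.

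\paragraph{Online matching.}
We use water-filling~\cite{KP} inside each class. Lemma~\ref{lem:fill}(a) is the counting argument from the analysis of \eqfill{}~\cite{HHIS}, and \eqfill{} itself guides \scale{}. Our impossibility result adapts the triangular instance of~\cite{KVV}, which was used for class envy in~\cite{HJSSS}. Drawing a scale at random is a standard device in online algorithms~\cite{ABFR}, and our rounding step is the simplest form of contention resolution~\cite{CVZ}.

\paragraph{Fair division.}
Favoring whoever has received the least appears in the \textsc{Balanced Like} mechanism of Aleksandrov et al.~\cite{AAGW}. \thin{} uses such an order on \emph{expected} values, and never lets it exclude a richer class entirely. Fixed-point arguments for removing envy go back to Varian~\cite{Varian}.

\section{Model}

We use the model of~\cite{HHIS}. A known set $N$ of agents is partitioned into classes $N_1,\dots,N_k$. The items of a finite set $M$ arrive one at a time, and each reveals which agents like it. For $S\subseteq N$, let $\Gamma(S)$ be the set of items liked by some agent of $S$. A class \emph{likes} the items in $\Gamma(N_i)$. For $y\in\R_{\ge0}^M$ and $T\subseteq M$, write $y(T)=\sum_{o\in T}y_o$.

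\paragraph{Matching.}
A divisible matching $X=(x_{a,o})$ is nonnegative, is supported on pairs in which $a$ likes $o$, and has total at most $1$ on every agent and every item. It is indivisible if its entries are $0$ or $1$. The \emph{level} of agent $a$ is $\ell_a=\sum_o x_{a,o}$, and $a$ is \emph{saturated} if $\ell_a=1$. The bundle of class $i$ is the vector $Y_i=(\sum_{a\in N_i}x_{a,o})_{o\in M}$, and its value is $V_i=Y_i(M)$.

\paragraph{Class valuations.}
For $y\in\R_{\ge0}^M$, let $V_i^*(y)$ be the size of a largest fractional matching into $N_i$ that uses at most $y_o$ of each item $o$. By the max-flow min-cut theorem,
\begin{equation}\label{eq:cover}
V_i^*(y)=\min_{A\subseteq N_i}\bigl\{|A|+y(\Gamma(N_i\setminus A))\bigr\}.
\end{equation}
Thus $V_i^*$ is nondecreasing and concave, it ignores items that class $i$ does not like, and $V_i^*(y)\le y(M)$. Taking the union of two minimizing sets shows that it is subadditive.

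\subsection{Solution Concepts}

Let $\opt$ be the size of a maximum matching. Let $\opt_i=V_i^*(\one)$ be the value that class $i$ could obtain alone, so that $\opt\le\sum_i\opt_i$. The proportional share of class $i$ is $\prop_i=\max_X\min_jV_i^*(Y_j(X))$, where $X$ ranges over divisible matchings. Concavity gives
\begin{equation}\label{eq:prop}
\prop_i\le V_i^*(\one/k)\le\opt_i .
\end{equation}

\begin{definition}
An algorithm is
\begin{itemize}
\item $\alpha$-CEF if $\E V_i\ge\alpha\,\E V_i^*(Y_j)$ for all classes $i$ and $j$;
\item $\beta$-CPROP if $\E V_i\ge\beta\,\prop_i$ for every class $i$;
\item $\beta$-USW if $\sum_i\E V_i\ge\beta\,\opt$.
\end{itemize}
It is \emph{non-wasteful} if it leaves part of an item unassigned only when every agent who likes the item is saturated.
\end{definition}

The CEF condition always holds for $i=j$, since $V_i^*(Y_i)\le V_i$.

\subsection{Online Model}

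Each item is matched irrevocably on arrival. Outside Section~\ref{sec:prior}, the input is fixed in advance by an adversary who knows the algorithm but not its random choices. The algorithm does not know the number of items, so its guarantees apply to every prefix of the input.

Our adversarial algorithms first build a random divisible matching from the following operation. To \emph{offer} an amount $z$ of item $o$ to class $i$, find the largest $\gamma\le1$ such that
\[
\sum_{a\in N_i:\ a\text{ likes }o}(\gamma-\ell_a)^+\le z .
\]
Each agent in this sum receives $(\gamma-\ell_a)^+$ of the item, and the rest of the offer is discarded.

\begin{lemma}\label{lem:fill}
Suppose that class $i$ processes a sequence of offers, with total $z_o$ for each item $o$, and ends with levels $(\ell_a)$. For $\theta\in(0,1]$, let $A_\theta=\{a\in N_i:\ell_a\ge\theta\}$ and $\varphi(\theta)=\sum_{a\in N_i}\min(\theta,\ell_a)$. Then:
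\begin{enumerate}
\item[(a)] $z(\Gamma(N_i\setminus A_\theta))\le\varphi(\theta)$;
\item[(b)] $V_i\ge\frac12V_i^*(z)$;
\item[(c)] increasing some of the offers does not decrease any final level.
\end{enumerate}
\end{lemma}

\begin{proof}
If an agent who likes $o$ ends below $\theta$, then every offer of $o$ had $\gamma<\theta\le1$. Such an offer is absorbed in full, and only into the parts of agents' levels that lie below $\theta$. This proves (a). By \eqref{eq:cover} and (a), we have $V_i^*(z)\le|A_1|+\varphi(1)\le2V_i$, which is (b). For (c), note that $\gamma$ is nondecreasing in the offer and in the current levels. So are the new levels $\max(\ell_a,\gamma)$, and induction over the offers applies.
\end{proof}

A randomized algorithm for divisible items is \emph{$\delta$-light} if it never assigns more than $\delta$ of any item. Such algorithms can be rounded almost without loss.

\begin{lemma}\label{lem:round}
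Every $\delta$-light online algorithm can be converted into a randomized online algorithm for indivisible items such that each $\E V_i$ decreases by a factor of at most $1-\delta$ and no $\E V_i^*(Y_j)$ increases.
\end{lemma}

\begin{proof}
Run the given algorithm and condition on its output $X$. Independently, each agent $a$ draws a uniform $U_a\in(0,1]$. She requests the item $o$, if any, during which her level in $X$ first reaches $U_a$. An item is matched if exactly one agent requests it, and it goes to that agent.

Each agent makes at most one request, so the result is a matching. Agent $a$ receives $o$ with probability
\[
x_{a,o}\prod_{b\ne a}(1-x_{b,o})\in\bigl[(1-\delta)x_{a,o},\,x_{a,o}\bigr].
\]
The lower bound gives the claim about $V_i$. By the upper bound, the expected rounded bundle of class $j$ is at most $Y_j(X)$. The second claim follows from Jensen's inequality and the monotonicity of $V_i^*$.
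\end{proof}

\section{Randomized Algorithms for Few Classes}

\subsection{Algorithm \thin{}}

Items that class $j$ receives while it is poorer than class $i$ cannot by themselves cause envy, since there are too few of them. The difficulty lies in the items that $j$ receives while it is richer. Welfare forces us to hand out such items, even when all the agents of class $i$ who like them are saturated. Following Example~\ref{ex:lumps}, we concentrate them on a rare event.

\paragraph{Algorithm description.}
\thin{} (Algorithm~\ref{alg:thin}) draws a single geometric depth $D$ at the start. Each item is processed in several small rounds. In each round, the classes that like the item are sorted by their \emph{expected} values so far, and only the $D+1$ poorest receive an offer.

The expectations are taken over $D$, so the sorted order in every round is determined by the input alone. They can be computed by simulating the depths $0,\dots,k-1$, because all larger depths behave like $k-1$.

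\begin{algorithm}[t]
\caption{\thin{}}\label{alg:thin}
\DontPrintSemicolon
Draw $D\in\{0,1,2,\dots\}$ with $\Pr[D=d]=(1-\eps)\eps^d$\;
\ForEach{arriving item $o$ that some class likes}{
  Let $m$ be the number of classes that like $o$; set $n=\lceil\eps^{-m}\rceil$ and $w=\eps/(mn)$\;
  \For{$n$ rounds}{
    Give these classes the positions $0,\dots,m-1$, in nondecreasing order of their current expected values in the divisible matching, breaking ties by index\;
    Offer $w$ of item $o$ to each class whose position is at most $D$\;
  }
  Round the assignment of $o$ as in Lemma~\ref{lem:round}\;
}
\end{algorithm}

\begin{theorem}\label{thm:thin}
For every $\eps\in(0,1/4)$, \thin{} is $(1-4\eps)$-CEF and satisfies
\[
\E V_i\ge\frac{\eps^\Delta}{3\Delta}\,\opt_i\qquad\text{for every class }i .
\]
In particular, it is $\frac{\eps^\Delta}{3\Delta}$-USW and $\frac{\eps^\Delta}{3\Delta}$-CPROP.
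\end{theorem}

\begin{proof}
The offers of any item sum to at most $\eps$, so the divisible algorithm is $\eps$-light. We analyze it first. Let $v_i$ be the final expected value of class $i$. Let $z_i(d)\in\R_{\ge0}^M$ be the vector of total offers to class $i$ when $D=d$. Lemma~\ref{lem:fill}(b) gives
\begin{equation}\label{eq:half}
\E V_i^*(z_i(D))\le2v_i .
\end{equation}

\paragraph{USW and CPROP.}
With probability $\eps^{\Delta-1}$ we have $D\ge\Delta-1$. In that case class $i$ is offered at least $\eps/\Delta$ of every item it likes. By concavity, $V_i^*(z_i(D))\ge(\eps/\Delta)\,\opt_i$ on this event. Hence \eqref{eq:half} gives $v_i\ge\eps^\Delta\opt_i/(2\Delta)$.

\paragraph{CEF.}
Fix classes $i\ne j$. Only the items that both classes like affect $V_i^*(Y_j)$. Call a round of such an item \emph{early} if $j$ precedes $i$ in it, and \emph{late} otherwise. These labels do not depend on $D$. Let $Y'$ and $Y''$ be the bundles that class $j$ receives in early and in late rounds. By subadditivity,
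\begin{equation}\label{eq:split}
V_i^*(Y_j)\le Y'(M)+V_i^*(Y'').
\end{equation}

If there is no early round, then $Y'=0$. Otherwise, consider the last early round, and let $m$ and $w$ be the parameters of its item $o$. Before this round, the expected value of class $j$ is at most that of class $i$, and hence at most $v_i$. The round adds at most $w$. Therefore $\E Y'(M)\le v_i+w$.

With probability $\eps^{m-1}$, class $i$ is offered a total of $\eps/m$ of $o$. It then either absorbs this amount or has a saturated agent, so its value is at least $\eps/m$. Thus $v_i\ge\eps^m/m$. Since $w\le\eps\cdot\eps^m/m$, we obtain
\begin{equation}\label{eq:early}
\E Y'(M)\le(1+\eps)v_i .
\end{equation}

In a late round, the position of $j$ exceeds that of $i$ by at least one. So $j$ receives no offer at depth $0$. If it receives an offer at depth $d\ge1$, then $i$ receives an equal offer of the same item at depth $d-1$. Consequently $Y''=0$ when $D=0$, and $Y''\le z_i(d-1)$ when $D=d\ge1$. Using $\Pr[D=d]=\eps\Pr[D=d-1]$ and \eqref{eq:half},
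\begin{equation}\label{eq:late}
\E V_i^*(Y'')\le\sum_{d\ge1}\Pr[D=d]\,V_i^*(z_i(d-1))=\eps\,\E V_i^*(z_i(D))\le2\eps v_i .
\end{equation}
Together, \eqref{eq:split}, \eqref{eq:early}, and \eqref{eq:late} give $\E V_i^*(Y_j)\le(1+3\eps)v_i$.

\paragraph{Rounding.}
By Lemma~\ref{lem:round}, the indivisible matching has CEF ratio at least $(1-\eps)/(1+3\eps)\ge1-4\eps$. It gives class $i$ expected value at least $(1-\eps)v_i\ge\eps^\Delta\opt_i/(3\Delta)$. The last sentence of the theorem follows from $\opt\le\sum_i\opt_i$ and \eqref{eq:prop}.
\end{proof}

\subsection{Impossibility Results}

\thin{} both randomizes and discards items. We now show that discarding alone is not enough, however small the required welfare constant is.

\begin{theorem}\label{thm:det}
Let $\alpha,\beta\in(0,1]$. If a deterministic online algorithm for divisible items is $\alpha$-CEF and $\beta$-USW on all instances with two classes, then $\alpha^2\le1-e^{-\alpha}$. In particular, $\alpha<0.715$.
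\end{theorem}

\begin{proof}
Fix positive integers $n$ and $g$. Class $1$ consists of $n$ groups of $g$ agents, all initially \emph{alive}. Class $2$ has $Q>(2ng+n)/\beta$ agents, who like every item.

There are $n$ phases. In each phase, items liked by class $2$ and by all alive groups arrive until class $2$ has received at least $g$ during the phase. It then has received less than $g+1$ during the phase. At that point, an alive group with the smallest total level dies.

The welfare never exceeds $ng+n(g+1)<\beta Q$, while the optimum after $Q$ items would be $Q$. Hence all phases end before $Q$ items have arrived.

Let $gx_t$ be the amount that class $1$ receives in phase $t$. Class $2$ can use the whole bundle of class $1$. So the CEF guarantee for the prefix ending with phase $t$ gives
\begin{equation}\label{eq:prefix}
x_1+\dots+x_t\le\lambda t,\qquad\text{where }\lambda=\frac{1+1/g}{\alpha}.
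\end{equation}
The average level of the alive agents rises by $x_t/(n-t+1)$ during phase $t$. It does not fall when a group dies at the end of a phase $t<n$. Therefore $\sum_{t=1}^nx_t/(n-t+1)\le1$.

For any $\tau<n$, multiply this inequality by $n-\tau$ and use $n-t+1\le n-\tau$ for $t>\tau$. This gives the first inequality in
\[
\sum_{t=1}^nx_t\le n-\tau+\sum_{t\le\tau}x_t\Bigl(1-\frac{n-\tau}{n-t+1}\Bigr)
\le n-\tau+\lambda\sum_{t\le\tau}\Bigl(1-\frac{n-\tau}{n-t+1}\Bigr).
\]
The second follows from \eqref{eq:prefix} by summation by parts, because the coefficients are positive and decreasing in $t$. Take $\tau=\lfloor(1-e^{-\alpha})n\rfloor$ and let $n,g\to\infty$. The right side divided by $n$ tends to
\[
e^{-\alpha}+\frac{1-e^{-\alpha}-\alpha e^{-\alpha}}{\alpha}=\frac{1-e^{-\alpha}}{\alpha}.
\]

On the other hand, the group that dies after phase $t$ can be saturated by what class $2$ received in that phase. Hence $V_1^*(Y_2)=ng$, and $\alpha$-CEF requires $\sum_tx_t\ge\alpha n$. Thus $\alpha^2\le1-e^{-\alpha}$. The function $1-e^{-\alpha}-\alpha^2$ is concave, vanishes at $0$, and is negative at $0.715$, which gives the last claim.
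\end{proof}

\section{Randomized Algorithms for Many Classes}

The welfare guarantee of \thin{} decays exponentially in $\Delta$. We next beat $1-1/e$ with no dependence on the number of classes.

\subsection{Algorithm \scale{}}

Water-filling loses the full factor $1-1/e$ only when supply and demand are exactly balanced. With much less supply, it absorbs almost everything it is offered. With much more, it saturates almost every useful agent. We therefore hide the size of the supply from the adversary by scaling it at random.

\paragraph{Algorithm description.}
Fix $\eps\in(0,1/2]$ and set
\[
c=1/e,\qquad L=12/\eps,\qquad \eta=\eps e^{-2L},\qquad h(x)=\max\Bigl\{0,\frac{x(2L-x)}{L^2}\Bigr\}.
\]
\scale{} (Algorithm~\ref{alg:scale}) simulates a deterministic \emph{guide}, which is \eqfill{} on items of size $\eta$. It offers each class $R$ times its share in the guide, where the multiplier $R\in[1,e^{2L}]$ is drawn once. The shares come from the guide and not from the actual levels. This is what allows us to compare runs with different multipliers.

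\begin{algorithm}[t]
\caption{\scale{}}\label{alg:scale}
\DontPrintSemicolon
Draw $x\in[0,2L]$ with density proportional to $e^{-cx}h(x)$, and set $R=e^x$\;
\ForEach{arriving item $o$}{
  Let $d_i$ be the total remaining capacity, in the guide, of the agents in $N_i$ who like $o$\;
  Find the largest $b\le\eta$ with $\sum_i\min(b,d_i)\le\eta$, and set $y_{i,o}=\min(b,d_i)$\;
  In the guide, offer $y_{i,o}$ of $o$ to each class $i$\;
  In the divisible matching, offer $R\,y_{i,o}$ of $o$ to each class $i$\;
  Round the assignment of $o$ in the divisible matching as in Lemma~\ref{lem:round}\;
}
\end{algorithm}

The analysis uses one property of $h$: it barely decreases under one step of a certain random walk. Let $\xi$ be an exponential random variable of mean $1$, minus $1$. Then $\E\xi=0$ and $\E\xi^2=1$.

\begin{lemma}\label{lem:walk}
For every $s\in\R$, we have $\E h(s-\xi)\ge(1-2/L)\,h(s)$.
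\end{lemma}

\begin{proof}
We may assume $s\in[0,2L]$. Let $p(x)=x(2L-x)/L^2$, so that $h=p+\max(0,-p)$. We have $\E p(s-\xi)=h(s)-1/L^2$. This proves the claim when $h(s)\ge1/(2L)$.

Otherwise, let $d\le L$ be the distance from $s$ to the nearer endpoint of $[0,2L]$. Since $h(s)\ge d/L$, we have $d<1/2$. So $s-\xi$ lies at distance at least $1/4$ from $[0,2L]$ with probability at least
\[
\min\bigl\{\Pr[\xi\ge\tfrac34],\,\Pr[\xi\le-\tfrac34]\bigr\}=\min\{e^{-7/4},\,1-e^{-1/4}\}>\tfrac16 .
\]
At such points, $-p\ge1/(2L)$. As $L\ge12$, it follows that
\[
\E h(s-\xi)\ge h(s)-\frac1{L^2}+\frac1{12L}\ge h(s).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:scale}
For every $\eps\in(0,1/2]$ and any number of classes, \scale{} is $(e^{-1/e}-\eps)$-CEF, $\beta$-USW, and $\beta$-CPROP, where $\beta=\frac14\eps e^{-24/\eps}$.
\end{theorem}

\begin{proof}
The offers of any item sum to at most $e^{2L}\eta=\eps$, so the divisible algorithm is $\eps$-light. Write $V_i^R$ and $Y_i^R$ for the values and bundles in its run with multiplier $R$. The guide is the run with $R=1$, and it absorbs every offer in full. Let $y_i=(y_{i,o})_{o\in M}$, and let $H_i$ be the set of agents in $N_i$ who are saturated in the guide at the end. We use two observations.

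First, suppose that $o\in\Gamma(N_i\setminus H_i)$. Then $y_{i,o}<d_i$ in the step for $o$, so $y_{i,o}=b$. The maximality of $b$ implies that the shares sum to $\eta$. Therefore
\begin{equation}\label{eq:guide}
y_{i,o}\ge y_{j,o}\ \text{ for all }j,\qquad \sum_jy_{j,o}=\eta,\qquad y_{i,o}\ge\eta/k .
\end{equation}

Second, since $R\ge1$, Lemma~\ref{lem:fill}(c) shows that every agent's level is at least her level in the guide. In particular, $V_i^R\ge V_i^1$, and the agents of $H_i$ are saturated in every run.

\paragraph{USW and CPROP.}
Let $W=\sum_iV_i^1$. By \eqref{eq:guide}, every edge of a maximum matching has either an agent who is saturated in the guide or an item of which the guide assigns $\eta$. Hence $\opt\le W+W/\eta\le2W/\eta$. Similarly, \eqref{eq:cover}, \eqref{eq:prop}, and \eqref{eq:guide} give
\[
\prop_i\le|H_i|+\frac{|\Gamma(N_i\setminus H_i)|}{k}\le V_i^1+\frac{V_i^1}{\eta}\le\frac{2V_i^1}{\eta}.
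\]
After rounding, both ratios are at least $(1-\eps)\eta/2\ge\eta/4=\beta$.

\paragraph{CEF.}
Fix classes $i$ and $j$. For $s\ge0$, define
\[
O(s)=\min_{H_i\subseteq A\subseteq N_i}\bigl\{|A|+s\cdot y_i(\Gamma(N_i\setminus A))\bigr\}.
\]
This function does not depend on $R$. Since $Y_j^R\le Ry_j$, equations \eqref{eq:cover} and \eqref{eq:guide} imply
\begin{equation}\label{eq:envy}
V_i^*(Y_j^R)\le O(R).
\end{equation}

We now bound $V_i^R$ from below in terms of $O$ at \emph{other} scales. Define $A_\theta$ and $\varphi$ as in Lemma~\ref{lem:fill} for the run with multiplier $R$. The function $\varphi$ is Lipschitz, tends to $0$ as $\theta\to0$, and satisfies $\varphi(1)=V_i^R$. Moreover, $\varphi'(\theta)=|A_\theta|$ almost everywhere. Since $A_\theta\supseteq H_i$, Lemma~\ref{lem:fill}(a) gives, for almost every $\theta\in(0,1)$,
\begin{equation}\label{eq:level}
O(s)\le\varphi'(\theta)+\frac sR\,\varphi(\theta)\qquad\text{for all }s\ge0 .
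\end{equation}
Choose $s=cR/\theta$ and multiply by $\theta^c$. The right side becomes the derivative of $\theta^c\varphi(\theta)$. Integrating yields
\begin{equation}\label{eq:value}
V_i^R\ge\int_0^1\theta^c\,O(cR/\theta)\dif\theta .
\end{equation}

Let $G(x)=e^{-cx}O(e^x)\ge0$. Substitute $R=e^x$ and $\theta=e^{-u}$ in \eqref{eq:value}. Because $c=1/e$, the argument of $O$ becomes $e^{x+u-1}$, and so
\[
e^{-cx}\,V_i^{R}\ge e^{-c}\int_0^\infty e^{-u}\,G(x+u-1)\dif u=e^{-c}\,\E G(x+\xi).
\]
Let $Z=\int e^{-cx}h(x)\dif x$. Averaging over $x$, and then using Tonelli's theorem and Lemma~\ref{lem:walk}, we get
\begin{align*}
\E V_i^R&\ge\frac{e^{-c}}Z\int_\R h(x)\,\E G(x+\xi)\dif x
=\frac{e^{-c}}Z\int_\R G(s)\,\E h(s-\xi)\dif s\\
&\ge\Bigl(1-\frac2L\Bigr)\frac{e^{-c}}Z\int_\R G(s)h(s)\dif s
=\Bigl(1-\frac2L\Bigr)e^{-c}\,\E O(R).
\end{align*}
By \eqref{eq:envy} and Lemma~\ref{lem:round}, the indivisible matching has CEF ratio at least
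\[
(1-\eps)(1-\eps/6)\,e^{-1/e}\ge e^{-1/e}-\eps .\qedhere
\]
\end{proof}

\begin{remark}
The constant $e^{-1/e}$ is the minimum of $q^q$ over $q\in(0,1)$. By the weighted AM--GM inequality, the functions $O(s)=s^q$ and $\varphi(\theta)=q^qR^q\theta^{1-q}$ satisfy \eqref{eq:level} for every $R$. They have $\varphi(1)=q^q\,O(R)$. So no distribution of the multiplier can derive a better ratio from \eqref{eq:envy} and \eqref{eq:level} alone.
\end{remark}

\section{Randomized Algorithms for Known Distributions}\label{sec:prior}

Suppose now that the sequence of items is drawn from a known distribution $\mathcal D$ with finite support. We make no independence assumption. All expectations are taken over both $\mathcal D$ and the algorithm, and the benchmarks $\opt$ and $\prop_i$ are replaced by their expectations. The guarantees refer to the end of the sequence.

For welfare, such knowledge does not improve the worst-case ratio, by the minimax theorem; see~\cite{KMPS} for recent uses of this principle. For envy, it removes the loss entirely.

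\subsection{Algorithm \poor{}}

Fix an order of the agents inside each class. An order $\pi$ of the classes then determines a list of all agents. The \emph{greedy rule for $\pi$} gives each item to the first unmatched agent on this list who likes it, if there is one. For a lottery $p$ over the $k!$ orders, let $v_i(p)$ be the expected value of class $i$ when $\pi$ is drawn from $p$ and its greedy rule is used.

\paragraph{Algorithm description.}
Call $p$ \emph{consistent} if every order in its support lists the classes in nondecreasing order of $v_i(p)$. \poor{} draws $\pi$ from a consistent lottery and runs the greedy rule for $\pi$.

\begin{theorem}\label{thm:prior}
For every $\mathcal D$, a consistent lottery exists. \poor{} is non-wasteful, $1$-CEF, $1/2$-CPROP, and $1/2$-USW. If $\mathcal D$ is invariant under permuting the items, then it is $(1-1/e)$-USW.
\end{theorem}

\begin{proof}
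Map each lottery $p$ to the set of lotteries supported on orders that are nondecreasing in $v(p)$. This set is a nonempty face of the simplex. The map has a closed graph, because $v$ is continuous and weak inequalities are preserved under limits. Kakutani's theorem gives a fixed point $p$, which is a consistent lottery. Write $v_i=v_i(p)$, and let $A_i$ be the random set of agents in $N_i$ who are matched at the end.

\paragraph{CEF.}
If $v_j\le v_i$, then $\E V_i^*(Y_j)\le\E V_j\le v_i$. If $v_j>v_i$, then class $i$ precedes class $j$ in every order that can be drawn. In this case no item of $\Gamma(N_i\setminus A_i)$ goes to class $j$. By \eqref{eq:cover}, we have $V_i^*(Y_j)\le|A_i|=V_i$ in every outcome.

\paragraph{CPROP.}
Every item of $\Gamma(N_i\setminus A_i)$ goes to class $i$ or to a class that precedes it, and any such class $j$ has $v_j\le v_i$. Hence
\[
\E|\Gamma(N_i\setminus A_i)|\le\sum_{j:\,v_j\le v_i}v_j\le kv_i .
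\]
By \eqref{eq:cover} and \eqref{eq:prop}, $\E\,\prop_i\le\E|A_i|+\E|\Gamma(N_i\setminus A_i)|/k\le2v_i$.

\paragraph{Non-wastefulness and USW.}
The greedy rule is non-wasteful, so its matching is maximal and has size at least $\opt/2$. If $\mathcal D$ is invariant under permutations, then conditional on the multiset of items, their order is uniformly random. For any bipartite graph and any fixed list of the agents, the greedy rule with a uniformly random item order has expected size at least $(1-1/e)\,\opt$~\cite{KVV,GM}. Averaging over the items and over $\pi$ completes the proof.
\end{proof}

\section{Discussion}

For class envy-freeness, a random integral matching can do what no deterministic fractional matching can. With a bounded number of classes per item, randomization makes envy arbitrarily small at constant welfare. With unboundedly many classes, it still improves on $1-1/e$.

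The main question left open is whether $(1-\eps)$-CEF is compatible with a welfare guarantee that depends on $\eps$ alone. \thin{} pays a factor of $\eps$ for every poorer class that likes an item, even one that is already saturated, and we do not know whether this can be avoided. We also do not know whether exact CEF is compatible with constant welfare against an adversary, even for two classes. Finally, Theorem~\ref{thm:prior} uses the distribution only to choose a lottery over priority orders. It would be interesting to know how much of its guarantee remains when the items arrive in random order and nothing else is known.

\end{document}
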